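# Polychromatic colorings of bounded degree subgraphs of complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a graph on $n$ vertices, $q$ of them isolated. An edge-coloring of $K_n$ is $H$-polychromatic if every copy of $H$ gets all the colors, and $\operatorname{poly}(H)$ is the largest number of colors in such a coloring. We determine $\operatorname{poly}(H)$ to within an additive constant for every bounded degree graph with small separators. This includes $F$-factors for any fixed $F$, powers of cycles, and all trees and planar graphs of bounded degree. In each case a simply-ordered coloring is optimal up to the constant. For an arbitrary graph of maximum degree $\Delta$, we show that $\operatorname{poly}(H)$ lies between $\log_{\Delta+1}\frac n{q+1}-O(1)$ and $\log_{1+1/\Delta}\frac n{q+1}+O(1)$, and that both bounds are sharp. For graphs containing expanders, simply-ordered colorings can lose a factor close to $2$. We also give applications to Ramsey numbers of subgraphs that miss a color.

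## 1. Introduction

Let $H$ be a graph with $n$ vertices and at least one edge. An edge-coloring of $K_n$ is *$H$-polychromatic* if each color appears on every copy of $H$. The *polychromatic number* $\operatorname{poly}(H)$ is the maximum number of colors in an $H$-polychromatic coloring. We allow isolated vertices, so the definition also covers subgraphs that are not spanning.

The corresponding problem for subcubes of the hypercube was studied by Alon, Krech and Szabó [1] and settled by Offner [17]. For complete graphs, Axenovich *et al.* [4] found the polychromatic number of a perfect matching exactly, and those of Hamiltonian cycles and of the family of $2$-factors to within an additive constant. Goldwasser and Hansen [11] obtained exact values for matchings, cycles and $2$-regular subgraphs missing $q$ vertices. Apart from a few exceptional cases, these problems have optimal colorings which differ from a simply-ordered coloring in at most two edges. Goldwasser and Hansen conjectured similar behavior for the family of all $r$-regular subgraphs.

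An equivalent question, going back to Chung and Liu [9], asks how large a $t$-colored complete graph must be to contain a copy of a given graph that misses a color. Gyárfás, Sárközy and Selkow [12] answered it for matchings, and Bucić and Khamseh [6] for paths. See [8] for recent work in the setting of set-colorings.

The upper bounds in [4, 11] come from switching two edges of a matching or a cycle, and that operation does not preserve a general graph. We know of no earlier result giving even the order of magnitude of $\operatorname{poly}(H)$ for triangle factors or for arbitrary trees of bounded degree. In this paper we treat all graphs of bounded degree. We find sharp bounds for the whole class, and a formula, correct to within an additive constant, for every graph with small separators. The formula depends on how well the independent sets of $H$ expand. This parameter also appears in the work of Lamaison [14] and of Balogh and Lamaison [5] on Ramsey densities of infinite graphs.

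We do not transform an optimal coloring into an ordered one. Instead we attach to almost every color a set of vertices at which that color cannot be avoided, and show that this set meets few edges of other colors that an embedding could use. An edge between two such sets has at most one of the two colors, and a weighted count of these edges forces the sets to grow geometrically.

We state the main results in Section 2 and give further definitions in Section 3. Section 4 deals with simply-ordered colorings. Section 5 contains the embedding lemmas, and in Section 6 we construct the sets just described. In Section 7 we prove the main lemmas and the upper bounds. Section 8 concerns Ramsey numbers, and Section 9 contains some conjectures.

## 2. Main Results

Throughout, $H$ has $n$ vertices, exactly $q<n$ of them isolated, and maximum degree at most $\Delta$. For $S\subseteq V(H)$, let $\partial S$ be the set of vertices outside $S$ with a neighbor in $S$. Logarithms without a base are natural.

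A coloring of $K_n$ is *simply-ordered* if the vertices are divided into blocks $M_1,\dots,M_k$ and each edge is colored with the index of the first block it meets. Let $\operatorname{ord}(H)$ be the maximum number of colors in a simply-ordered $H$-polychromatic coloring. Lemma 4.1 gives a recursion for this number.

For $x>0$ define
$$\lambda_H(x)=\min\left\{\frac{|\partial I|}{|I|}: I\text{ an independent set of non-isolated vertices},\ |I|\ge x\right\},$$
with $\lambda_H(x)=\Delta$ if there is no such set. This function is nondecreasing and takes values in $[1/\Delta,\Delta]$. For any function $\lambda$ with these two properties, put
$$b(x)=\frac1{\log(1+1/\lambda(x))},\qquad \Phi(\lambda)=\int_{q+1}^n b(x)\,\frac{dx}x .$$

Fix $\kappa>0$ and $0<\gamma\le1$. We call $H$ *separable* if every subgraph with $m$ vertices has a set of at most $\kappa m^{1-\gamma}$ vertices whose deletion leaves components with at most $2m/3$ vertices. For suitable $\kappa$ and $\gamma$, this holds for trees, planar graphs and all graphs excluding a fixed minor [2, 15]. It also holds for fixed powers of cycles and for graphs with components of bounded size.

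**Theorem 2.1.** *If $H$ is separable, then*
$$\operatorname{poly}(H)=\operatorname{ord}(H)+O(1)=\Phi(\lambda_H)+O(1),$$
*where the constants depend only on $\Delta$, $\kappa$ and $\gamma$.*

For a graph $F$ without isolated vertices, let $\lambda_F^*$ be the minimum of $|\partial I|/|I|$ over the nonempty independent sets of $F$. An *$F$-tiling* is a disjoint union of copies of $F$.

**Corollary 2.2.** *Fix $F$, $r$ and $\Delta$, and let $H$ consist of a graph $G$ and $q$ isolated vertices. Then $\operatorname{poly}(H)=\log_\beta\frac n{q+1}+O(1)$, where*

- *(a) $\beta=1+1/\lambda_F^*$ if $G$ is an $F$-tiling, so $\beta=r/(r-1)$ for $F=K_r$;*
- *(b) $\beta=1+1/r$ if $G$ is the $r$th power of a cycle;*
- *(c) $\beta=2$ if $G$ is a bipartite planar graph with a perfect matching and maximum degree at most $\Delta$.*

Without separability we have the following bounds.

**Theorem 2.3.** *For every $H$,*
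$$\log_{\Delta+1}\frac n{q+1}-O(1)\le \operatorname{poly}(H)\le\log_{1+1/\Delta}\frac n{q+1}+O(1),$$
*where the constants depend only on $\Delta$. The lower bound is attained by $K_{1,\Delta}$-tilings and the upper bound by $K_{\Delta+1}$-tilings.*

The hypothesis of Theorem 2.1 cannot be dropped.

**Theorem 2.4.** *For every $\varepsilon>0$ there are arbitrarily large graphs $H$ of bounded degree, with no isolated vertices, such that $\operatorname{poly}(H)\ge(2-\varepsilon)\operatorname{ord}(H)$.*

Let $\operatorname{PR}_t(G)$ be the least $n\ge|G|$ such that every $t$-coloring of $K_n$ has a copy of $G$ missing a color. For many tilings we can find this number asymptotically for every fixed $t$.

**Theorem 2.5.** *Fix $t\ge2$ and a graph $F$ with no isolated vertices and independence number $\alpha$. Suppose that $\lambda^*_F=(|F|-\alpha)/\alpha$, as is the case for cliques, cycles and complete multipartite graphs. Put $\beta=|F|/(|F|-\alpha)$. If $G$ is an $F$-tiling with $m$ vertices, then*
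$$\operatorname{PR}_t(G)=\left(\frac{\beta^t-1}{\beta^t-\beta}+o(1)\right)m .$$

For $t=2$ this is the leading term in the theorem of Burr, Erdős and Spencer [7], and for $F=K_2$ it is the leading term in the theorem of [12]. The different problem of monochromatic tilings with many colors is treated in [16].

## 3. Definitions

The following notation is used in Sections 5–7. Put
$$z_0=\frac1{200\Delta^2},\qquad L=1000\Delta^3,\qquad \Lambda=2^{L+1}.$$
Choose further constants from right to left so that
$$1/n\ll\delta\ll1/w_0\ll\sigma\ll1/h\ll\zeta\ll\eta\ll1/\Lambda .$$
Each is sufficiently small in terms of $\Delta$, the constants to its right, and (for Theorem 2.1) $\kappa$ and $\gamma$. Both $h$ and $w_0$ are integers. Let $K=2\Delta w_0^\sigma$ and $n_1=\lfloor\delta n\rfloor$. Implied constants may depend on all these constants, but not on $n$, $q$ or $H$. We may assume that $n$ is large, since $\operatorname{poly}(H)\le\binom n2$.

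Two subsets $S,S'$ of $V(H)$ are *far* if their distance in $H$ is at least $4$. In that case $S\cup\partial S$ and $S'\cup\partial S'$ are disjoint, with no edge between them. At most $4\Delta^3|S|$ vertices are not far from $S$.

- $H$ is *flexible* if for every set of at most $3n_1$ vertices there is a set $P$, far from it, with $|P|=h$ and $|\partial P|\le\zeta h$.
- A *plan* is a sequence $I_1,\dots,I_k$ of pairwise far, nonempty independent sets of non-isolated vertices, called *pieces*. Writing $p_i=|I_1|+\dots+|I_i|$, we require $|I_i|\le\max(p_i,w_0)^\sigma$ and $n_1\le p_k\le2n_1$. The *cost* of the plan is the function $g(w)=\sum_{i:\,p_i\le w}|\partial I_i|$.

If $w_0<w\le n_1$ and $p_j\le w$, then the next piece has at most $(2w)^\sigma$ vertices. Hence
$$w/(2\Delta)\le g(w)\le\Delta w\qquad(w_0<w\le n_1).\tag{3.1}$$
A nonnegative function $e$ on $(w_0,n_1]$ is *summable* if the sum of its suprema over the dyadic intervals is $O(1)$.

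Now fix an $H$-polychromatic coloring of $K_n$, with vertex set $V$. An edge or subgraph is *$t$-free* if it does not use color $t$. Let $\Gamma_t(v)$ be the set of vertices joined to $v$ by $t$-free edges. A color is *sparse* if it has at most $\delta^2n^2$ edges. All but $O(1)$ colors are sparse.

For a sparse color $t$, let $A_t$ be the set of vertices incident with more than $n-\frac n{5\Delta}$ edges of color $t$. Let $B_t$ be the set of vertices incident with at least $\frac n{5\Delta}$ such edges. Then
$$A_t\subseteq B_t,\qquad |B_t|\le n_1/2,\qquad A_{t'}\cap B_t=\emptyset\ \text{ for }t'\ne t .$$

- A *cover* of $T\subseteq B_t$ is a set $S\subseteq V(H)$ together with an injection $\psi:S\cup\partial S\to V$ such that $\psi(S)=T$, $\psi(\partial S)\cap B_t=\emptyset$, and every edge of $H[S\cup\partial S]$ is mapped to a $t$-free edge. The cover *uses* the vertices of $\psi(\partial S)$.
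- For $m\ge1$, a subset of $V$ is *$(t,m)$-poor* if it is a union of at most $2^h$ sets, each containing at most $m^h$ $t$-free $h$-cliques.

Suppose $v\in B_t\setminus T$ and $\Gamma_t(v)\setminus B_t$ contains a $t$-free $\Delta$-clique of unused vertices. Then a cover of $T$ extends to $T\cup\{v\}$. We choose a vertex of $H$ far from $S$, and from the plan if one is given, map it to $v$, and map its neighbors into the clique. We call this *covering $v$ singly*. It uses at most $\Delta$ new vertices.

## 4. Simply-Ordered Colorings

Let $f(s)$ be the largest size of an independent set $I$ of $H$ with $|\partial I|\le s$. Define $s_0=0$ and $s_{i+1}=s_i+f(s_i)+1$.

**Lemma 4.1.** *$\operatorname{ord}(H)$ is the largest $k$ with $s_k\le n$.*

*Proof.* In a simply-ordered coloring, a copy of $H$ misses color $i$ exactly when $M_i$ is independent in that copy and all its neighbors lie in earlier blocks. Such a copy exists if and only if $|M_i|\le f(|M_1|+\dots+|M_{i-1}|)$. Since $f$ is nondecreasing, it is best to make every block but the last as small as possible. ∎

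**Lemma 4.2.** *$\operatorname{ord}(H)\ge\Phi(\lambda_H)-O(1)$, with a constant depending only on $\Delta$.*

*Proof.* Let $\lambda=\lambda_H$ and $k=\operatorname{ord}(H)$. For $1\le s\le n$ we have
$$\frac s{\Delta+1}-1\le f(s)\le q+\frac{s}{\lambda(s/\Delta)} .$$
The lower bound holds because $H$ has an independent set of size at least $n/(\Delta+1)$. For the upper bound, an independent set either has fewer than $s/\Delta$ non-isolated vertices, or the definition of $\lambda(s/\Delta)$ applies to them.

Thus $s_1=q+1$, and $1+\frac1{\Delta+1}\le s_{i+1}/s_i\le\Delta+2$ for $1\le i\le k$. Moreover,
$$\int_{s_i}^{s_{i+1}}b(x)\frac{dx}x\le\frac{b(s_{i+1})}{b(s_i/\Delta)}+O\Big(\frac{q+1}{s_i}\Big)\le1+O\Big(b(s_{i+1})-b(s_i/\Delta)+\frac{q+1}{s_i}\Big).$$
The function $b$ is monotone and bounded, and the intervals $[s_i/\Delta,s_{i+1}]$ have bounded overlap. So the error terms sum to $O(1)$. Since $s_{k+1}>n$, the lemma follows. ∎

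### 4.1. Proof of Theorem 2.4

Fix a large integer $r$ and put $\ell=r^2$. Take a graph $G$ of bounded degree on $m$ vertices which has a perfect matching and satisfies $|\partial X|\ge\ell|X|$ whenever $|X|\le cm$. Here $c=c(r)>0$. A fixed power of a bounded degree expander, with a perfect matching added, has these properties. Form $H$ by adding, for each matching edge, $\ell$ new vertices adjacent to both its ends.

We have $f(s)\ge\ell\min(\lfloor s/2\rfloor,m/2)$. So $s_{i+1}-1\ge(1+\ell/2)(s_i-1)$ when $s_i\le m$, and $s_{i+1}>n$ when $s_i\ge m$. Therefore $\operatorname{ord}(H)\le\log_{1+\ell/2}n+O(1)$.

Put $S_{-1}=S_0=0$ and $S_i=(r+3)^i$ for $i\ge1$. Let $k$ be maximal with $S_k\le cm$. Take blocks $M_i$ of size $S_i-S_{i-1}$ for $i\le k$, and a last block containing the remaining vertices. An edge between two blocks gets the smaller index. An edge inside $M_i$ gets color $i+1$ if $i<k$, and all other edges get color $1$.

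Suppose a copy of $H$ misses color $i$. It has no edge from $M_i$ to a later block, and no edge inside $M_{i-1}$. Let $X$ be the set of vertices of $G$ placed in $M_i$. Expansion gives $|X|\le S_{i-1}/\ell$. For each new vertex placed in $M_i$, the corresponding matching edge has an end in $X\cup M_1\cup\dots\cup M_{i-2}$. Hence
$$|M_i|\le|X|+\ell(|X|+S_{i-2})\le2S_{i-1}+r^2S_{i-2}<S_i-S_{i-1},$$
a contradiction. So $\operatorname{poly}(H)\ge\log_{r+3}n-O(1)$. Finally, $\log(1+r^2/2)/\log(r+3)\to2$ as $r\to\infty$. ∎

## 5. Embedding Lemmas

The first lemma uses the exchange argument of Sauer and Spencer [18]. As in Alon and Yuster [3], the vertices of large degree are dealt with first.

**Lemma 5.1.** *If $t$ is sparse, then $A_t$ has no cover.*

*Proof.* Suppose it has one. We first cover the vertices $v\in B_t\setminus A_t$ singly. At each step $\Gamma_t(v)\setminus B_t$ has at least $n/(6\Delta)$ unused vertices, and they span at most $\delta^2n^2$ edges of color $t$. So Turán's theorem supplies the required clique. We obtain a cover $(S,\psi)$ of $B_t$.

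Extend $\psi$ to a bijection $V(H)\to V$ which maps as few edges as possible to color $t$. Some edge is mapped to color $t$, and it has an end $u\notin S\cup\partial S$. The images of $u$ and of its neighbors lie outside $B_t$.

Fewer than $n/5$ vertices $u'$ have $\psi(u')$ joined in color $t$ to the image of a neighbor of $u$. Fewer than $n/5$ vertices $u'$ have a neighbor whose image is joined in color $t$ to $\psi(u)$. Choose $u'$ of neither kind, outside $S\cup\partial S$, and neither equal nor adjacent to $u$. Exchanging $\psi(u)$ and $\psi(u')$ makes all edges at $u$ and $u'$ $t$-free. This contradicts the choice of $\psi$. ∎

Any set of at most $q$ vertices can be covered by isolated vertices of $H$. So if $q\ge n_1/2$ there are no sparse colors, and $\operatorname{poly}(H)=O(1)$. The upper bounds then hold trivially, and **we assume from now on that $q<n_1/2$.**

The next lemma is a standard application of dependent random choice; see [10, 13].

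**Lemma 5.2.** *For all $r$ and $\Delta$ there is $c>0$ such that the following holds for large $N$. Let $V_1,\dots,V_r$ be sets of at most $N$ vertices in a graph $G$. Suppose that at least $N^{r-c}$ tuples in $V_1\times\dots\times V_r$ span $r$-cliques. Let $J$ be a properly $r$-colored graph with at most $N^c$ vertices and all degrees in $[1,\Delta]$. Then $J$ embeds in $G$ with its $i$th color class in $V_i$.*

*Proof.* Complete each edge of $J$, using new vertices, to an $r$-tuple with one vertex of each color. After decreasing $c$, it suffices to prove the following statement. If $\mathcal K\subseteq V_1\times\dots\times V_r$ has at least $N^{r-c}$ tuples, then every $r$-partite $r$-graph with at most $N^c$ vertices and degrees in $[1,\Delta]$ has an injective map sending its edges to tuples of $\mathcal K$.

We may assume that $|V_i|=N$ for all $i$. For $r=1$ take $c=1/2$. For $r>1$, let $c'\le1/2$ work for $r-1$, and put $\nu=2r\Delta$ and $c=c'/(2\nu)$. Choose $\nu$ elements of $V_r$ independently at random. Let $\mathcal K'$ consist of the $(r-1)$-tuples which each of these elements extends to a tuple of $\mathcal K$. By convexity, the expected size of $\mathcal K'$ is at least $N^{r-1-c\nu}$.

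Call a nonempty set of at most $\Delta$ such tuples bad if it has fewer than $N^{1/2}$ common extensions. The expected number of bad sets in $\mathcal K'$ is at most $N^{(r-1)\Delta-\nu/2}\le1$. For some choice, deleting one tuple from each bad set leaves at least $N^{r-1-c'}$ tuples. Embed the first $r-1$ parts into these tuples by induction. Each vertex of the last part then has at least $N^{1/2}$ possible images, so we can finish greedily. ∎

**Lemma 5.3.** *If $t\ne t'$, then a $(t,m)$-poor set and a $(t',m)$-poor set have at most $c_hm$ common vertices, where $c_h$ depends only on $h$.*

*Proof.* At the cost of a factor $4^h$, we may assume that the first set has at most $m^h$ $t$-free $h$-cliques and the second at most $m^h$ $t'$-free ones. Let $R$ be the Ramsey number $R(h,h)$, and suppose there are $u\ge R$ common vertices. Any $R$ of them contain an $h$-clique which is either $t$-free or entirely of color $t$, and in the second case it is $t'$-free. Averaging gives $\binom uh\le2m^h\binom Rh$. ∎

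## 6. Obstructions

Let $t$ be sparse. If $H$ is flexible, fix a maximal family of disjoint $t$-free $h$-cliques in $A_t$ and call them *atoms*. If $H$ is not flexible, there are no atoms. The remaining vertices of $A_t$ form its *core*. When $H$ is flexible, the core has no $t$-free $h$-clique.

We consider sets $T=T^0\cup T^1$, where $T^0$ is a subset of the core and $T^1$ is a union of atoms. Write $w=|T^0|$. Given a plan, a cover $(S,\psi)$ of $T$ is *admissible* if $S=I_1\cup\dots\cup I_j\cup S'$, where

- $j\ge0$ and $p_j\le w$;
- $S'$ is far from all pieces of the plan;
- $|\partial S'|\le Kw^{1-\sigma}+\zeta|T^1|$.

An admissible cover uses at most
$$D=D(T)=g(w)+Kw^{1-\sigma}+\zeta|T^1|\tag{6.1}$$
vertices. We call $D$ the *bound* of $T$.

An *obstruction* of color $t$ is a minimal set $T$ of this form with no admissible cover. By Lemma 5.1, every sparse color has an obstruction for every plan. An obstruction has more than $q$ vertices. Using (3.1) when $w>w_0$, and $Kw^{1-\sigma}\ge w$ otherwise, we get
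$$D\ge\zeta|T|\ge\zeta(q+1).\tag{6.2}$$

We distinguish three types of obstruction.

- $T$ is *small* if $w\le w_0$ and $D\le6\Delta w_0$.
- $T$ is *hollow* if it is not small and $|T^1|\ge\Lambda D$.
- $T$ is *solid* otherwise.

If $T$ is not small, then $D\ge w_0$. If $T$ is solid, then $\zeta|T^1|\le D/2$, so $D\le6\Delta\max(w,w_0)$. Hence
$$w>w_0\quad\text{and}\quad w/(2\Delta)\le D\le6\Delta w\qquad\text{for solid }T.\tag{6.3}$$

A *witness* of an obstruction $T$ that is not small is a nonempty set $X$ of one of the following two kinds. It has the same color and bound as $T$, and a parameter $\theta$.

- (i) $X$ is a union of atoms of $T$, with $|X|\le2\Lambda D$. Here $\theta=\eta$.
- (ii) $T$ is solid, $X\subseteq T^0$ and $|X|\ge w/2$. Here $\theta=2w^{-\sigma}$.

Every witness has at most $2\Lambda D$ vertices and has $\theta\le\eta$. Suppose sets $Z_v$ and $P_v$ have been assigned to the vertices $v\in X$. We then call an edge $vy$ *stray for $X$* if $v\in X$ and $y\in\Gamma_t(v)\setminus(Z_v\cup P_v)$.

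**Lemma 6.1.**

*(a) Let $X$ be a witness of color $t$, and let $Y\subseteq V\setminus B_t$ with $|Y|\le D^{1+\sigma}$. There are sets $Z_v$ of size at most $D$ and $(t,D^{1-\sigma})$-poor sets $P_v$, for $v\in X$, such that each $y\in Y$ is incident with at most $\theta|X|$ stray edges.*

*(b) A small obstruction contains an atom or a single vertex $X$ for which the same conclusion holds with $Y=V\setminus B_t$ and $\theta=\eta$. Here $Z_v$ and $P_v$ do not depend on $v$, and $P_v$ is $(t,1)$-poor.*

*Proof.* First let $Q$ be an atom of an obstruction $T$. Take an admissible cover of $T\setminus Q$, and let $Z$ be the set it uses. For $Q'\subseteq Q$ with $|Q'|\ge\eta h$, consider the vertices $y\notin B_t\cup Z$ with $\Gamma_t(y)\cap Q=Q'$. We claim that they contain no $t$-free $h$-clique.

Suppose they contain one. By flexibility there is an $h$-set $P\subseteq V(H)$, far from the plan and from the cover, with $|\partial P|\le\zeta h$. Map $\partial P$ into the clique. At most $\Delta\zeta h\le\eta h$ vertices of $P$ have a neighbor in $\partial P$, so we can map $P$ onto $Q$ with these vertices going into $Q'$. This gives an admissible cover of $T$, which proves the claim.

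For $v\in Q$, let $Z_v=Z$ and let $P_v$ be the union of these sets over all $Q'$. This set is $(t,1)$-poor, and each $y\notin B_t$ has fewer than $\eta h$ stray edges to $Q$. This proves (a) for witnesses of kind (i), and (b) when $T$ contains an atom.

Next let $T$ be small with no atom, and let $v\in T$. Take an admissible cover of $T\setminus\{v\}$, and let $Z_v$ be the set it uses. Since $w\le w_0$,
$$Kw^{1-\sigma}-K(w-1)^{1-\sigma}\ge\tfrac12Kw^{-\sigma}\ge\Delta .$$
So covering $v$ singly would give an admissible cover of $T$. Hence $P_v=\Gamma_t(v)\setminus(B_t\cup Z_v)$ has no $t$-free $\Delta$-clique. This completes (b).

Finally, let $T$ be solid. Call $v\in T^0$ *exceptional* if, for every $Z$ with $|Z|\le D$, the set $(\Gamma_t(v)\cap Y)\setminus Z$ contains more than $D^{(1-\sigma)h}$ $t$-free $h$-cliques. The other vertices of $T^0$ can be given sets $Z_v,P_v$ for which they have no stray edges to $Y$. So it suffices to show that the set $E$ of exceptional vertices has $|E|<w^{1-\sigma}$.

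Suppose not, and take an admissible cover of $T\setminus E$. While at least $w^{1-2\sigma}$ vertices of $E$ are uncovered, we embed the next piece $I$ of the plan, with $I$ in the uncovered part of $E$ and $\partial I$ in the unused part of $Y$. The pieces embedded at any stage have total size at most $w$, so at most $D$ vertices are used.

To see that $I$ can be embedded, count the $t$-free $(h+1)$-cliques with one uncovered vertex of $E$ and $h$ unused vertices of $Y$. There are at least $w^{1-2\sigma}D^{(1-\sigma)h}$ of them. The graph $H[I\cup\partial I]$ has at most $(\Delta+1)(2w)^\sigma$ vertices, and it has a proper $(h+1)$-coloring with $I$ as one class. By (6.3) and the choice of $\sigma$ and $w_0$, Lemma 5.2 applies to the graph of $t$-free edges with $r=h+1$ and $N=\lceil D^{1+\sigma}\rceil$.

Fewer than $w^{1-2\sigma}$ vertices of $E$ remain, and we cover them singly. This increases $|\partial S'|$ by at most
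$$\Delta w^{1-2\sigma}\le\tfrac12K|E|w^{-\sigma}\le Kw^{1-\sigma}-K(w-|E|)^{1-\sigma}.$$
In particular, at most $D$ vertices are used at every stage, so the required cliques exist because the vertices are exceptional. We obtain an admissible cover of $T$, a contradiction. ∎

In the next lemma, different obstructions may belong to different plans.

**Lemma 6.2.** *Only $O(1)$ colors have a small obstruction. For each $x$, fewer than $40\Delta$ colors have an obstruction that is not small and has its bound in $[x,2x]$.*

*Proof.* Consider sets $X_1,\dots,X_p$ of distinct colors, as in Lemma 6.1. For each of them take $Y$ to be the union of the others. Choose $v_i\in X_i$ independently and uniformly.

The edge $v_iv_j$ avoids at least one of the colors of $X_i$ and $X_j$. It is stray for one of these sets with probability at most $2\eta\le1/5$. So the expected number of ordered pairs $(i,j)$, $i\neq j$, with $v_j\in Z_{v_i}\cup P_{v_i}$ is at least $\frac45\binom p2$.

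For small obstructions, only $O(p)$ ordered pairs have $v_j\in Z_{v_i}$. Thus, for some choice, at least $\frac45\binom p2-O(p)$ pairs have $v_j\in P_{v_i}$. If $p$ is sufficiently large, convexity shows that two of the sets $P_{v_i}$ share more than $c_h$ vertices. This contradicts Lemma 5.3.

For the second statement, suppose $p=40\Delta$. Then $x\ge w_0/2$. Choose witnesses with $|X_i|\ge x/(6\Delta)$, which is possible for both hollow and solid obstructions. Their union has at most $x^{1+\sigma}$ vertices, so Lemma 6.1 applies.

For each $i$, the expected number of $j$ with $v_j\in Z_{v_i}$ is at most $12\Delta$. For each $j$, Lemma 5.3 shows that the expected number of $i$ with $v_j\in P_{v_i}$ is at most
$$1+\frac{p^2c_h(2x)^{1-\sigma}}{|X_j|}\le2 .$$
Hence $\frac45\binom p2\le(12\Delta+2)p$, which is false. ∎

## 7. Main Lemmas and Proofs of Theorems

The first lemma compares a family of witnesses with the integral $\Phi$. Each color will normally supply one *main* witness. Extra vertices, collected in *spare* witnesses, will pay for the error terms involving $\zeta$. We write $x^+=\max(x,0)$.

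**Lemma 7.1.** *Let $\lambda$ be nondecreasing, with values in $[1/\Delta,\Delta]$. Consider a family of pairwise disjoint witnesses, each labeled main or spare, with at most one of each label for each color. Suppose that every main witness is the set $T^0$ of a solid obstruction. If $H$ is flexible, then*
$$\sum_{X\text{ main}}\left(1-\Delta\Big(\frac D{|X|}-\lambda(|X|)\Big)^+\right)+\sum_{X\text{ spare}}\min\Big(1,\frac{|X|}{\Lambda D}\Big)\le\Phi(\lambda)+O(1),\tag{7.1}$$
*where $D$ denotes the bound of $X$. If $H$ is not flexible and there are no spare witnesses, the same holds with $D/|X|+1$ in place of $D/|X|$.*

*Proof.* By Lemma 6.2, at most $80\Delta$ witnesses have their bounds in any interval $[x,2x]$. In particular, $\sum_XD^{-c}=O(1)$ for each fixed $c>0$.

We replace the witnesses by *items*, each with a position $\pi$ and a mass $z\pi$.

- A main witness gives one item, with $\pi=|X|$ and $z=1$.
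- A spare witness gives $L$ items, with positions $2D,4D,\dots,2^LD$ and with $z=\min(z_0,|X|/(\Lambda D))$.

Spread the mass of each item evenly over its witness. Every vertex receives total mass at most $1$.

List the items in order of nondecreasing position, with positions $\pi_i$ and masses $m_i$. Put $W_i=q+1+m_1+\dots+m_i$ and
$$a(x)=\frac{b(x)}{\lambda(x)(\lambda(x)+1)},\qquad\omega_i=\frac{a(\pi_i)}{\pi_i^2},\qquad \Sigma=\sum_{i<j}\omega_jm_im_j .$$
Both $\lambda+1$ and $\lambda\log(1+1/\lambda)$ increase with $\lambda$. So $a$ is nonincreasing, and hence so is $\omega_i$. Also $\frac1{2\Delta}\le a\le\Delta$ and $b\ge1/\Delta$.

**Claim 1.** $\displaystyle\sum_{\text{main}}\big(1+a(|X|)\lambda(|X|)\big)+\sum_{\text{spare}}\frac{Lz}{2\Delta}\le\Phi(\lambda)+\Sigma+O(1)$.

Let $c=3(\Delta+1)$ and $J_i=\int_{W_{i-1}}^{W_i}b(cx)\,dx/x$. Since $W_i\le2n$, we have $\sum J_i\le\Phi(\lambda)+O(1)$. By (6.2),
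$$\sum_i\omega_im_iW_{i-1}=\Sigma+O\Big(\sum_i\frac{q+1}{\pi_i}\Big)=\Sigma+O(1).$$
Fix an item, put $y=W_{i-1}/\pi_i$, and evaluate $a,b,\lambda$ at $\pi_i$. Then $\omega_im_iW_{i-1}=azy$.

Suppose the item is main. If $y\ge1/c$, the tangent to the convex function $\log(1+1/y)$ at $y=\lambda$ gives
$$J_i+ay\ge b\log(1+1/y)+ay\ge1+a\lambda .$$
If $y<1/c$, integrating over $[\pi_i/c,\pi_i]$ gives $J_i\ge b\log c\ge1+b\ge1+a\lambda$.

If the item is spare, then
$$J_i+azy\ge\frac1\Delta\log(1+z/y)+\frac{zy}{2\Delta}\ge\frac z{2\Delta}.$$
Here the first term suffices when $y\le1$, and the second when $y\ge1$. Summing over all items proves Claim 1.

**Claim 2.** *If $H$ is flexible, then*
$$\Sigma\le\sum_{\text{main}}a(|X|)\frac D{|X|}+10\Delta\sum_{\text{spare}}(1+Lz_0)z+O(1).$$
*In the other case of the lemma, the same holds with $D/|X|+1$ in place of $D/|X|$.*

Let $\Omega(X,X')$ be the part of $\Sigma$ coming from pairs consisting of an item of $X$ and an item of $X'$. Write $z,D$ and $z',D'$ for the parameters of these witnesses. A single pair of items contributes at most $\Delta zz'\min(\pi/\pi',\pi'/\pi)$. We have the following bounds:

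- $\Omega(X,X')\le a(|X|)$ if both are main, directly from the monotonicity of $a$;
- $\Omega(X,X')\le4\Delta z$ if $X$ is spare and $X'$ is main;
- $\Omega(X,X')\le4\Delta Lz_0z$ if both are spare, including the case $X=X'$.

In all cases $\Omega(X,X')\le c_1zz'\min(D/D',D'/D)$, and therefore $\sum_{X'}\Omega(X,X')\le c_2z$. Here $c_1$ and $c_2$ depend only on $\Delta$, so we may assume $\eta c_2\le1$.

Pairs of the same color contribute at most $4\Delta(1+Lz_0)z$ for each spare witness. Call $X$ and $X'$ *close* if $\max(D,D')\le\min(D,D')^{1+\sigma/2}$. Pairs that are not close contribute $O(\sum D^{-\sigma/2})=O(1)$.

For each $X$, apply Lemma 6.1 with $Y$ the union of the witnesses of other colors that are close to $X$. This union has at most $D^{1+\sigma}$ vertices, because $D\ge w_0$. For each close pair of different colors, distribute $\Omega(X,X')$ evenly over the edges between $X$ and $X'$.

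Every such edge avoids the color of at least one of its two witnesses. So it can be written as $vy$, with $v$ in that witness, in such a way that $y\in Z_v$, or $y\in P_v$, or the edge is stray for that witness. We bound the three total weights in turn.

*Edges with $y\in Z_v$.* Every vertex has mass at most $1$, and $|Z_v|\le D$. So each item $i$ of the witness containing $v$ accounts for weight at most $\omega_im_iD$. The total is at most $a(|X|)D/|X|$ for a main witness, and at most $\Delta z$ for a spare one.

*Stray edges.* Those that are stray for $X$ have weight at most $\theta c_2z$. This is $O(D^{-\sigma})$ for a main witness, and at most $z$ for a spare one.

*Edges with $y\in P_v$.* Fix the witness $X$ containing $y$. For each of the $O(\log D)$ close witnesses $X'$ of other colors, let $\phi(X')$ be the average of $|P_v\cap X|/|X|$ over $v\in X'$. The weight in question is $\sum_{X'}\phi(X')\Omega(X,X')$.

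All these sets $P_v$ are poor, for their own colors, with parameter $D^{1-\sigma/2}$. Put $\xi=D^{1-\sigma/3}/|X|$, and choose one random vertex from each $X'$. Lemma 5.3 and inclusion–exclusion give
$$\sum_{X'\text{ main}}\phi(X')\le1+O(\xi),\qquad\sum_{X'\text{ spare}}\phi(X')\le1+O(\xi).$$
If $H$ is flexible and $X$ is main, then $X$ is itself poor for its own color, and Lemma 5.3 shows that both sums are $O(\xi)$. In every case $z\xi=O(D^{-\sigma/3})$.

So, apart from an error $O(D^{-\sigma/3})$, the weight is at most $4\Delta(1+Lz_0)z$ if $X$ is spare. It is zero if $X$ is main and $H$ is flexible, and at most $a(|X|)$ in the remaining case. Adding all the contributions proves Claim 2.

Our choice of $L$ and $z_0$ gives $\frac L{2\Delta}-10\Delta(1+Lz_0)\ge1/z_0$. Also $z/z_0\ge\min(1,|X|/(\Lambda D))$ for a spare witness, and $a\le\Delta$. The lemma now follows from the two claims. ∎

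We say that $H$ *has good plans for $\lambda$* if there is a summable function $e$ with the following property. For each integer $x\in[w_0,n_1]$ there is a plan $\mathcal P_x$ whose cost satisfies, for all integers $w\in(w_0,n_1]$,
$$\frac{g(w)}w\le\begin{cases}\lambda(w)+e(w)&\text{if }x/4\le w\le x,\\ \lambda(w)+e(w)+2\zeta&\text{otherwise.}\end{cases}\tag{7.2}$$

**Lemma 7.2.** *If $H$ is flexible and has good plans for $\lambda$, then $\operatorname{poly}(H)\le\Phi(\lambda)+O(1)$.*

*Proof.* Discard the $O(1)$ colors that are not sparse or have a small obstruction. Fix a remaining color. For each $x=2^jw_0\le n_1$, $j\ge 0$, choose an obstruction $T_x$ of this color for $\mathcal P_x$.

If some $T_x$ is hollow, choose a union of its atoms, of size between $\Lambda D$ and $2\Lambda D$, as a spare witness. The color then contributes $1$ to the left side of (7.1).

Otherwise every $T_x$ is solid. Take the least $x$ with $|T_x^0|\le x$. It exists because $|A_t|\le n_1/2$, and it exceeds $w_0$ by (6.3). Choose $T_x^0$ as the main witness, and put $w=|T_x^0|$ and $D=D(T_x)$. We choose the spare witness so that the color contributes at least
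$$1-\Delta\big(e(w)+Kw^{-\sigma}\big).\tag{7.3}$$

*Case 1: $w\ge x/4$.* By (6.1) and (7.2),
$$D/w-\lambda(w)\le e(w)+Kw^{-\sigma}+\zeta|T_x^1|/w .$$
Choose $T_x^1$ as the spare witness, unless it is empty. It contributes
$$\frac{|T_x^1|}{\Lambda D}\ge\frac{|T_x^1|}{6\Delta\Lambda w}\ge\frac{\Delta\zeta|T_x^1|}w,$$
which gives (7.3).

*Case 2: $w<x/4$.* Since $|T_x^1|<\Lambda D\le6\Delta\Lambda w$, we have
$$D/w-\lambda(w)\le e(w)+Kw^{-\sigma}+2\zeta+6\Delta\Lambda\zeta .$$
By the choice of $x$, we have $|T^0_{x/2}|>x/2>2w$. So $T^0_{x/2}\setminus T^0_x$ is a witness of $T_{x/2}$, and we choose it as the spare witness. By (6.3) it contributes at least $1/(12\Delta\Lambda)$. This exceeds $\Delta(2\zeta+6\Delta\Lambda\zeta)$, so (7.3) holds again.

By Lemma 6.2 and (6.3), each dyadic interval contains the sizes of $O(1)$ main witnesses. The error terms in (7.3) therefore sum to $O(1)$, and Lemma 7.1 completes the proof. ∎

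It remains to construct plans. We use a standard consequence of separability [15]:

> (∗) If $H$ is separable and $u\ge1$, then any subgraph with $m$ vertices can be broken into components with at most $u$ vertices by deleting $O(mu^{-\gamma})$ vertices. The constant depends only on $\kappa$ and $\gamma$.

To see this, repeatedly separate the components with more than $u$ vertices, and charge each separator equally to the vertices of its component. Each vertex is charged at most $\kappa\sum_{j\ge0}(u(3/2)^j)^{-\gamma}$.

**Lemma 7.3.** *If $H$ is separable, or at least $n/4$ of its vertices lie in components of order at most $\Delta+1$, then $H$ is flexible.*

*Proof.* In both cases there are disjoint sets $C$, covering at least $n/4$ vertices, with $|C|\le u$ and $|\partial C|\le\zeta|C|/2$. Here $u$ is a constant independent of $h$ and $\delta$. In the second case, take the small components. In the first case, use (∗) to delete at most $\zeta n/(8\Delta)$ vertices. The boundaries of the resulting components have total size at most $\zeta n/8$, so the components with $|\partial C|>\zeta|C|/2$ cover at most $n/4$ vertices.

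Given a set of at most $3n_1$ vertices, the sets $C$ that are not far from it cover at most $12\Delta^3n_1u\le n/8$ vertices. Form an $h$-set $P$ from several of the other sets and part of one more. Then $|\partial P|\le\zeta h/2+\Delta u\le\zeta h$. ∎

**Lemma 7.4.** *Let $H$ be separable and put $\tau=\sigma\gamma$. Let $I$ be an independent set of at least $w_0$ non-isolated vertices, with $|\partial I|\le\rho|I|$. Then $I$ has pairwise far nonempty subsets $I_1,I_2,\dots$, of total size at least $|I|/2$, whose partial sums $p_i=|I_1|+\dots+|I_i|$ satisfy*
$$|I_i|\le\max(p_i,w_0)^\sigma,\qquad\sum_{j\le i}|\partial I_j|\le\rho p_i+O(p_i^{1-\tau}).$$

*Proof.* We may assume $\rho\le\Delta$. No implied constant in this proof depends on $w_0$.

Given $J\subseteq I$ of large size $x$, apply (∗) to $H[J\cup\partial J]$ with $u=(x/4)^\sigma$. Discard the $O(x^{1-\tau})$ vertices of $J$ which are deleted or have a deleted neighbor. Group the rest according to their components. A path of length at most $3$ between two remaining vertices of $J$ lies in $J\cup\partial J$ and contains no deleted vertex. So the groups are pairwise far.

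Start with $J_0=I$, and write $x_k=|J_k|$. While $x_k$ exceeds a large constant, form the groups $G$ of $J_k$ and list them in order of nondecreasing $|\partial G|/|G|$. Let $J_{k+1}$ be the union of the shortest initial segment with at least $x_k/2$ vertices, and let $\mathcal L_k$ be the rest of the list. Then $x_k/2\le x_{k+1}\le2x_k/3$. Discard the last set $J_k$, and concatenate the lists $\mathcal L_k$ in order of decreasing $k$. This is our sequence.

Since the $x_k$ decrease geometrically, only $O(x_k^{1-\tau})$ vertices of $J_k$ are ever discarded. In particular, the sequence has total size at least $|I|/2$. The union $U$ of any initial segment of the groups of $J_k$ satisfies
$$\frac{|\partial U|}{|U|}\le\frac{|\partial J_k|}{x_k}+O(x_k^{-\tau})\le\rho+O(x_k^{-\tau}).$$
The second inequality follows by applying the first to $J_1,\dots,J_k$ and summing a geometric series.

Now let $I_i$ belong to $\mathcal L_k$, and let $U$ be the union of the groups of $J_k$ up to and including $I_i$. Then
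$$I_1\cup\dots\cup I_i\subseteq U,\qquad|U|\ge x_k/2,\qquad p_i\ge|U|-O(x_k^{1-\tau}).$$
So either $p_i\ge x_k/4$, or $x_k$ is bounded and hence at most $w_0$. This gives the bound on $|I_i|$. It also gives $x_k=O(p_i)$, and the bound on the boundaries follows from $\sum_{j\le i}|\partial I_j|\le|\partial U|$. ∎

**Lemma 7.5.** *If $H$ is separable, then it has good plans for $\lambda=\lambda_H$.*

*Proof.* Let $R=\lceil16\Delta^4/\zeta\rceil$. Define *breakpoints* $w_0=y_0<y_1<\dots<y_k=n_1$ by letting $y_i$ be the largest integer at most $n_1$ with
$$\lambda(Ry_i)\le\lambda(R(y_{i-1}+1))+\zeta .$$
There are at most $\Delta/\zeta+2$ of them. To construct $\mathcal P_x$, add $x$ as a further breakpoint, and process the breakpoints in increasing order.

Let $y$ be the next breakpoint and $y'$ the previous one, with $y'=0$ at the start. Suppose the pieces chosen so far have total size between $y'$ and $2y'$. Since $Rn_1\le(n-q)/(\Delta+1)$, there is an independent set of at least $Ry$ non-isolated vertices attaining $\lambda(Ry)$. Delete its at most $8\Delta^3y'$ vertices that are not far from the pieces already chosen. The remaining set $I$ has
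$$|I|\ge2y,\qquad|\partial I|/|I|\le\lambda(Ry)+\zeta y'/y .$$
Append the pieces given by Lemma 7.4 until the total size is at least $y$. It is then at most $2y$. After the last breakpoint we have a plan.

Only stages with $y'<w$ contribute to $g(w)$, and each of them has $\lambda(Ry)\le\lambda(Rw)+\zeta$. Therefore
$$g(w)\le(\lambda(Rw)+2\zeta)w+O(w^{1-\tau}).$$

Suppose also that $x/4\le w\le x$, and let $y'$ precede $x$. The stages before that of $x$ cost at most $2\Delta y'$, and later stages do not contribute. So
$$g(w)\le\lambda(4Rw)w+O(y')+O(w^{1-\tau}).$$
Here $y'$ is zero or one of the $y_i$, and $y'\le4w$. Thus (7.2) holds with
$$e(w)=\lambda(4Rw)-\lambda(w)+c\Big(w^{-\tau}+\sum_{i:\,y_i\le4w}\frac{y_i}w\Big)$$
for a suitable constant $c$. This function does not depend on $x$. It is summable because $\lambda$ is monotone and bounded and there are $O(1)$ breakpoints. ∎

### 7.1. Proof of Theorem 2.1 and Corollary 2.2

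Lemmas 4.2, 7.2, 7.3 and 7.5 give
$$\Phi(\lambda_H)-O(1)\le\operatorname{ord}(H)\le\operatorname{poly}(H)\le\Phi(\lambda_H)+O(1),$$
which proves the theorem.

For the corollary we may assume $q\le n/2$, since otherwise both sides are $O(1)$. It then suffices to evaluate $\lambda_H(x)$ for $x\le cn$, where $c>0$ is a constant.

In (a) it equals $\lambda_F^*$. In (b), the $r$ successors on the cycle of the vertices of an independent set are all distinct, so $\lambda_H(x)\ge r$. A maximum independent set gives $\lambda_H(x)\le r+O(1/n)$. In (c), the matching gives $\lambda_H(x)\ge1$, and a side of the bipartition gives equality. ∎

### 7.2. Proof of Theorem 2.3

The lower bound follows from Lemma 4.2 and $\lambda_H\ge1/\Delta$. Sharpness follows from Corollary 2.2(a).

For the upper bound, take the constant function $\lambda=\Delta$, so that $\Phi(\lambda)=\log_{1+1/\Delta}\frac n{q+1}$. Any $n_1$ pairwise far non-isolated vertices, taken as singletons, form a plan with $g(w)\le\Delta w$. If $H$ is flexible, Lemma 7.2 therefore finishes the proof.

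Suppose $H$ is not flexible. Graphs of maximum degree at most $2$ are separable, with $\kappa=2$ and $\gamma=1$. So Lemma 7.3 shows that $\Delta\ge3$, and that more than $3n/4$ vertices lie in components of order greater than $\Delta+1$. We use these components to construct a plan with
$$g(w)\le(\Delta-1)w+O(w^{1-\sigma}+w^2/n).\tag{7.4}$$

Suppose the pieces chosen so far have total size $p<n_1$. Put $u=\max(1,\lfloor c\min(p^\sigma,n/p)\rfloor)$, with $u=1$ if $p=0$. Here $c>0$ is small in terms of $\Delta$.

Partition each of the components with at least $(\Delta+1)u$ vertices into connected parts with between $(\Delta+1)u$ and $(\Delta+1)^2u$ vertices. This can be done by repeatedly cutting off a minimal large enough subtree of a rooted spanning tree, and attaching the remainder to an adjacent part. Regard each of the other components as a single part. There are more than $4\Delta^3p$ parts, so one of them is far from all the pieces chosen so far.

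If this part is a component with fewer than $(\Delta+1)u$ vertices, it is $\Delta$-colorable by Brooks' theorem. Its largest color class $I$ has $|\partial I|\le(\Delta-1)|I|$, and we take $I$ as the next piece.

Otherwise we grow an independent set $I$ in the part, starting from one vertex. While $|I|<u$, the set $I\cup\partial I$ does not contain the part. By connectivity we can add a vertex of the part which lies outside $I\cup\partial I$ and has a neighbor in $\partial I$. We obtain a piece with $|I|=u$ and $|\partial I|\le(\Delta-1)u+1$.

In both cases $|I|\le(\Delta+1)u\le\max(p,w_0)^\sigma$, so the process produces a plan. The number of pieces of the second kind counted by $g(w)$ is $O\big(\sum_{p=1}^w(p^{-\sigma}+p/n)\big)$. This proves (7.4).

There are no atoms. So, by Lemma 6.2, all but $O(1)$ colors have a solid obstruction $T=T^0$ for this plan. Take these as main witnesses. Each satisfies
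$$D/w+1-\Delta\le O(w^{-\sigma}+w/n),$$
and the right side is summable. The last statement of Lemma 7.1 now bounds the number of colors by $\Phi(\lambda)+O(1)$. ∎

## 8. Polychromatic Ramsey Numbers

Let $G$ have $m$ vertices, none of them isolated. Merging colors preserves the polychromatic property. Hence $\operatorname{PR}_t(G)=m+q$ for the least $q\ge0$ such that $G$ together with $q$ isolated vertices has polychromatic number less than $t$. Applying Theorem 2.3 and Corollary 2.2 with $q$ isolated vertices, and with $q-1$ if $q\geq1$, gives the following.

**Corollary 8.1.** *For each $\Delta$ there are $c,C,t_0>0$ such that, if $G$ has maximum degree at most $\Delta$ and $t\ge t_0$, then*
$$cm(\Delta+1)^{-t}-1\le\operatorname{PR}_t(G)-m\le Cm(1+1/\Delta)^{-t}.$$
*For the graphs of Corollary 2.2, both bases can be replaced by $\beta$, with constants depending on the fixed parameters.*

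### 8.1. Proof of Theorem 2.5

This proof does not use the constants of Section 3. Put $\lambda=\lambda_F^*$, so that $\beta=1+1/\lambda$, and let $B=(\beta^t-1)/(\beta-1)$. We must show that $\operatorname{PR}_t(G)=(B/(B-1)+o(1))m$.

Let $n=m+q$, and let $H$ be $G$ with $q$ isolated vertices added. Then $f(s)\le q+s/\lambda$, so $s_t\le(q+1)B$. By Lemma 4.1 there is a polychromatic $t$-coloring whenever $m+q\ge(q+1)B$. This gives the lower bound.

For the upper bound, take a $t$-coloring of $K_n$ in which every copy of $G$ gets all colors. Fix a small $\varepsilon>0$ and an integer $h\ge2|F|\varepsilon^{-\alpha}$, and let $m$ be large. We show that
$$n\ge Bq^*,\qquad\text{where } q'=\lfloor q-4\varepsilon n\rfloor\text{ and }q^*=q'-\beta\varepsilon n .\tag{8.1}$$
Since $q=n-m$ and $\varepsilon$ is arbitrary, this suffices. We may assume $q^*>0$.

By Ramsey's theorem, all but $O(1)$ vertices can be partitioned into monochromatic $h$-cliques. Let $U_i$ be the union of the cliques of color $i$, and let $Y_i=\bigcup_{j\ne i}U_j$. List the vertices $v_1,v_2,\dots$ of $U_i$ in nondecreasing order of $d(v)=|\Gamma_i(v)\cap Y_i|$. We claim that $d(v_p)\le\lambda(p-q^*)$ for some $p>q'$.

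Suppose not. Leave the first $q'$ vertices uncovered, and divide the rest of the list into consecutive batches of at most $\lfloor\varepsilon n\rfloor$ vertices, all but the last of exactly that size. We process the batches in order, choosing disjoint $i$-free copies of $F$ with $\alpha$ vertices in the batch and the others in $Y_i$.

While the batch of $v_p$ is being processed, at most $\lambda(p-q'+\varepsilon n)$ vertices of $Y_i$ have been used. So $\Gamma_i(v_p)\cap Y_i$ has more than $\varepsilon n$ unused vertices. Suppose at least $\varepsilon^2n$ vertices of the batch are uncovered. By convexity, some $\alpha$ of them have at least $\varepsilon^\alpha n/2$ common unused neighbors in $Y_i$ along $i$-free edges. At least $|F|$ of these neighbors lie in one of the $h$-cliques, and this gives another copy of $F$.

Thus at most $2\varepsilon n$ vertices of the batches remain uncovered. We finish by tiling the unused part of each $h$-clique in $Y_i$, which leaves at most $\varepsilon n$ further vertices. Altogether at most $q$ vertices are uncovered, so there is an $i$-free copy of $G$. This contradiction proves the claim.

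For each color $i$, take such an index $p=p_i$ and let $T_i=\{v_1,\dots,v_{p_i}\}$. Let $x_{ij}$ be the proportion of $i$-free edges between $T_i$ and $T_j$. Then $x_{ij}+x_{ji}\ge1$. Averaging the bound on $d(v)$ over $T_i$ gives
$$p_i\ge q^*+\lambda^{-1}\sum_{j\ne i}x_{ij}p_j .$$
Iterate this inequality and keep only the terms with distinct indices. We obtain
$$n\ge\sum_ip_i\ge q^*\sum_{k=1}^t\lambda^{1-k}\sum_{i_1,\dots,i_k\text{ distinct}}x_{i_1i_2}\cdots x_{i_{k-1}i_k}.$$

Form a random tournament on the colors, orienting the pairs independently so that the arc $ij$ has probability at most $x_{ij}$. By Rédei's theorem, every tournament has a directed Hamiltonian path. So every set of $k$ colors contributes at least $1$ to the inner sum. Hence
$$n\ge q^*\sum_{k=1}^t\binom tk\lambda^{1-k}=Bq^*,$$
which is (8.1). ∎

## 9. Conjectures

The additive constants in Theorems 2.1 and 2.3 come from Ramsey's theorem and are very large. For matchings and cycles, our bounds are therefore less precise than the exact values in [11, 12]. Our proofs also require $\Delta$ to be fixed. We expect that for trees this is unnecessary.

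**Conjecture 9.1.** There is an absolute constant $C$ such that $\operatorname{poly}(H)\le\operatorname{ord}(H)+C$ for every tree $H$ with $n$ vertices and maximum degree at most $n/2$.

We also expect the order of magnitude in Theorem 2.3 to persist when the degree grows.

**Conjecture 9.2.** There is an absolute constant $C$ such that $\operatorname{poly}(H)\le C\Delta\log n$ whenever $\Delta\le\sqrt n/C$.

Finally, Theorem 2.4 shows that a formula valid for all bounded degree graphs must involve more than the expansion of independent sets. We do not know what that formula should be.
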